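# A short proof of the Hirst–Mummert uniformization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirst and Mummert proved that if a suitable sentence $\forall x\,\exists y\,A$ is provable in intuitionistic finite-type arithmetic with choice and independence of premise, then its sequential form is provable in a weak classical system. Their proof rests on the soundness of modified realizability and on a formalization of the continuous functionals. We give a complete proof that uses neither. It uses a Kripke model whose worlds are formulas, and a type structure made from sequences of finite tables. One argument covers both full and restricted induction.

## 1. Statement and background

### The systems

Types are generated from $0$ by $\to$, and $1$ is $0\to0$. The language has variables of all types, application, constants for zero, successor, $+$ and $\cdot$, and combinators and recursors with the equations
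$$\Pi xy=x,\qquad \Sigma xyz=xz(yz),$$
$$R_\rho\,x^\rho f\,0=x,\qquad R_\rho\,x f\,(n+1)=f\,n\,(R_\rho\,x f\,n).$$
The prime formulas are $\bot$ and the equations of type $0$. Equations of higher type abbreviate pointwise equality, and $\neg A$ abbreviates $A\to\bot$. A formula is *$\exists$-free* if it is built from prime formulas by $\wedge,\to,\forall$. **The letters $N$ and $P$ always denote $\exists$-free formulas.**

Let $H$ be either of the following intuitionistic theories.

- *Full case:* $\mathsf{E\text{-}HA}^\omega$, with all recursors $R_\rho$ and induction for all formulas.
- *Restricted case:* $\widehat{\mathsf{E\text{-}HA}}{}^\omega_{\upharpoonright}$, with only $R_0$ and induction for quantifier-free formulas.

The other axioms of $H$ are the equality and extensionality axioms, the axioms for successor, $+$ and $\cdot$, and the equations above. All of these are $\exists$-free. Put
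$$T=H+\text{excluded middle},\qquad I=H+\mathsf{AC}+\mathsf{IP}^\omega_{\rm ef},$$
where the two schemes, in all types, are
$$\mathsf{AC}:\quad \forall x\,\exists y\,B(x,y)\to\exists Y\,\forall x\,B(x,Yx),$$
$$\mathsf{IP}^\omega_{\rm ef}:\quad (N\to\exists y\,B)\to\exists y\,(N\to B)\qquad(y\text{ not free in }N).$$

Adding quantifier-free choice $\mathsf{QF\text{-}AC}^{1,0}$ to $T$ gives $\mathsf{RCA}^\omega$ in the full case and $\mathsf{RCA}^\omega_0$ in the restricted case.

As in [HM], we use the function-based form of the classical second-order theory $\mathsf{RCA}_0$. Its variables have types $0$ and $1$. Its terms are formed with the arithmetic constants, application, $\lambda$-abstraction over numbers, and $R_0$. Besides the basic and defining axioms, it has quantifier-free induction and $\mathsf{QF\text{-}AC}^{0,0}$. The theory $\mathsf{RCA}$ adds induction for all second-order formulas. A subscript $(0)$ is to be read as $0$ in the restricted case and omitted in the full case.

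The class $\Gamma_1$ is the least class that contains the prime formulas, is closed under $\wedge,\vee,\forall,\exists$, and contains $(\exists\vec x\,N)\to B$ whenever it contains $B$. The block $\vec x$ may be empty, so every $\exists$-free formula is in $\Gamma_1$.

**Theorem** ([HM, Theorems 3.6 and 3.10]). *Let $\forall x\,\exists y\,A(x,y)$ be a sentence in $\Gamma_1$ that is provable in $I$. Then*
$$\mathsf{RCA}^\omega_{(0)}\vdash\forall\langle x_n\mid n\in\mathbb N\rangle\ \exists\langle y_n\mid n\in\mathbb N\rangle\ \forall n\,A(x_n,y_n).$$
*If $x,y$ have type $1$ and the sentence is second-order, then $\mathsf{RCA}^\omega_{(0)}$ may be replaced by $\mathsf{RCA}_{(0)}$.*

### Previous work

The proof in [HM] combines three results.

1. The soundness theorem for Kreisel's modified realizability [K2, Theorem 5.8]. Its proof constructs and verifies realizing terms for every axiom and rule.
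2. The lemma that realized $\Gamma_1$ formulas are true [Tr, Lemma 3.6.5], [K2, Lemma 5.20].
3. The conservativity of $\mathsf{RCA}^\omega_{(0)}$ over $\mathsf{RCA}_{(0)}$ [K1, Proposition 3.1], [HM, Theorem 2.8]. Its proof formalizes the model $\mathsf{ECF}$ of continuous functionals [Tr, §2.6]. This requires a formal theory of partial continuous application and the construction of associates for the combinators and recursors.

I know of no simpler proof of the whole theorem. Dorais [D] proves related theorems by function realizability, for second-order source theories only. Fujiwara and Kohlenbach [FK] and Kuyper [Ku] study related questions about uniform versions and Weihrauch reducibility. Hunter [Hu] and Schweber [Sc] prove other conservation results for systems based on $\mathsf{RCA}_0^\omega$.

### What is new

The contribution is the proof. The theorem and Propositions A and B below are known statements.

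- **A Kripke model replaces results 1 and 2** (§2). No realizability relation is defined, and no terms are tracked through derivations. A single induction on formulas handles $\Gamma_1$ and yields, in a few lines, a scheme that implies both choice and independence of premise.
- **Finite tables replace $\mathsf{ECF}$** (§3). Application is total and coordinatewise, so the combinator equations hold automatically. No associates, partial application or continuity arguments occur.

Several ingredients are borrowed. The Kripke model adapts the usual model of contexts and terms for the negative fragment of intuitionistic logic (see [FKW, §3.4]). Lemma 2 resembles the verification of the Kreisel–Putnam axiom in inquisitive semantics [CR]. The normal form in Lemma 3, and the use of recursors there, come from the theory of modified realizability [Tr, §3.4]. Section 3 is an extensional collapse (see [L]), and the idea of approximating functionals by finite type structures occurs in Normann's work [N]. No result from these sources is assumed.

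Besides routine coding and term definitions, we use only the following textbook facts.

- Intuitionistic predicate logic is sound for Kripke models, and classical predicate logic is complete.
- In $\mathsf{RCA}_0$, functions are closed under primitive recursion and under searches that always terminate. Also, $\{n\le m:\varphi(n)\}$ exists for every $m$ and every $\Sigma^0_1$ formula $\varphi$ [Si, §II.3]. Hence induction holds for the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ formula.

## 2. Removing choice and independence of premise

**Proposition A.** *Every $\Gamma_1$ sentence provable in $I$ is provable in $T$.*

The constants $\Pi,\Sigma,R_0$ provide $\lambda$-abstraction, characteristic terms for quantifier-free formulas, and definition by cases (pointwise at higher types). They also provide pairing at all types:
$$\langle x,y\rangle=\lambda i\,\vec u\,\vec v.\ (\text{if } i=0\text{ then }x\vec u\text{ else }y\vec v),$$
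where $x\vec u$ and $y\vec v$ have type $0$. The projections $\pi_0,\pi_1$ fix $i$ and fill the unused arguments with zero functionals.

In this section we read $A\vee B$ as an abbreviation of
$$\exists z^0\,\big((z=0\to A)\wedge(z\ne0\to B)\big).$$
This reading preserves membership in $\Gamma_1$, and $T$ proves it equivalent to the ordinary one. We check the logical rules for $\vee$ in Lemma 3.

### The model

For formulas $p$ and $A$, write $p\vdash A$ to mean $T\vdash p\to A$.

A *world* is a formula $p$, possibly with free variables, such that $p\nvdash\bot$. A world $q$ *extends* $p$ if $q\vdash p$. At every world, the individuals of type $\rho$ are all terms of type $\rho$, open or closed, and each term denotes itself. For prime $A$, put
$$p\Vdash A\iff p\vdash A.$$
This defines a Kripke model with constant domains, in which $=$ is treated as an ordinary relation symbol. Forcing extends to other formulas as usual:

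- $p\Vdash A\wedge B$ if $p$ forces both $A$ and $B$;
- $p\Vdash A\to B$ if every extension of $p$ that forces $A$ forces $B$;
- $p\Vdash\forall x\,A(x)$ if $p\Vdash A(t)$ for every term $t$;
- $p\Vdash\exists x\,A(x)$ if $p\Vdash A(t)$ for some term $t$.

**Lemma 1.**

(a) *If $A\in\Gamma_1$ and $p\Vdash A$, then $p\vdash A$.*

(b) *If $A$ is $\exists$-free and $p\vdash A$, then $p\Vdash A$.*

*Proof.* We prove both parts, for all worlds, by induction on the number of logical symbols in $A$. The cases of prime formulas, $\wedge$ and $\exists$ are immediate. For $\forall$ in (a), instantiate at a fresh variable and then generalize. For $\forall$ in (b), instantiate at each term.

For implication in (a), let $p\Vdash(\exists\vec x\,N)\to B$, with $\vec x$ not free in $p$ or $B$. It suffices to show $p\wedge N\vdash B$. This is trivial if $p\wedge N$ is not a world. Otherwise $p\wedge N$ forces $N$ by (b). It therefore forces $\exists\vec x\,N$ and hence $B$, and (a) applies.

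For implication in (b), let $p\vdash N\to P$, and let $q$ be an extension of $p$ that forces $N$. Then $q\vdash N$ by (a), so $q\vdash P$, so $q\Vdash P$ by (b). ∎

Call a formula *valid* if every world forces its universal closure. The valid formulas are closed under intuitionistic deduction, and Lemma 1(b) gives:
$$\text{Every $\exists$-free theorem of $T$ is valid.}\tag{$\dagger$}$$

**Lemma 2.** *Every formula of the following form is valid:*
$$\forall x\,\big(N(x)\to\exists y\,P(x,y)\big)\ \to\ \exists Y\,\forall x\,\big(N(x)\to P(x,Yx)\big).\tag{C}$$

*Proof.* The scheme is closed under substitution for its parameters. So it suffices to show that a world $p$ forcing the premise forces the conclusion. We may assume that $x$ is not free in $p$.

If $p\wedge N(x)$ is a world, it forces $N(x)$ by Lemma 1(b), and hence forces $P(x,t)$ for some term $t$. By Lemma 1(a),
$$p\wedge N(x)\vdash P(x,t).$$
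If it is not a world, this holds for any $t$. In either case
$$p\vdash\forall x\,\big(N(x)\to P(x,(\lambda x.t)x)\big).$$
By Lemma 1(b), $p$ forces this formula. Thus $\lambda x.t$ is the required witness. ∎

**Lemma 3.** *Every theorem of $I$ is valid.*

*Proof.* The $\exists$-free axioms are valid by ($\dagger$). We derive the remaining axioms, and the rules for $\vee$, intuitionistically from ($\dagger$) and (C).

*Normal form.* Every formula is equivalent to one of the form $\exists y\,P$, by induction on the formula. For prime formulas use a dummy quantifier. For $\wedge$ and $\exists$, merge two existential quantifiers by pairing, which ($\dagger$) permits. The remaining cases are $\forall x\,\exists y\,P$ and $(\exists x\,N)\to\exists y\,P$. Each is logically equivalent to a premise of (C), taking $N$ to be $0=0$ in the first. That premise is equivalent to the conclusion of (C), which is in normal form.

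*Choice and independence of premise.* Scheme (C) extends to an arbitrary formula $B(x,y)$ in place of $P$. Indeed, write $B$ as $\exists z\,P(x,y,z)$, so that $\exists y\,B$ is equivalent to $\exists w\,P(x,\pi_0w,\pi_1w)$. Obtain $W$ from (C), and take $Y=\lambda x.\pi_0(Wx)$. Taking $N$ to be $0=0$ gives $\mathsf{AC}$. Taking $x$ to be a dummy variable gives $\mathsf{IP}^\omega_{\rm ef}$.

*Disjunction.* For the introduction rules take $z=0$ or $z=1$. The elimination rule reduces to
$$(z=0\to B)\wedge(z\ne0\to B)\to B.$$
Write $B$ as $\exists y\,P(y)$. From the premise, $\mathsf{IP}^\omega_{\rm ef}$ gives $y_0,y_1$ with $z=0\to P(y_0)$ and $z\neq0\to P(y_1)$. By ($\dagger$), these imply $P(\text{if }z=0\text{ then }y_0\text{ else }y_1)$.

*Induction, full case.* Write the induction formula as $\exists y\,P(n,y)$. The base case gives $y_0$ with $P(0,y_0)$. Applying (C) and then $\mathsf{AC}$ to the induction step gives $f$ with
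$$\forall n\,\forall y\,\big(P(n,y)\to P(n+1,fny)\big).$$
By ($\dagger$), these imply $\forall n\,P(n,R\,y_0f\,n)$.

*Induction, restricted case.* Induction for a quantifier-free formula without $\vee$ is covered by ($\dagger$). Disjunctions can be removed from the inside out, as follows. Let $N,P$ be quantifier-free, and choose a term $t$ with $T\vdash t=0\leftrightarrow N$. Then $N\vee P$ is equivalent to $(t=0\to N)\wedge(t\ne0\to P)$. The forward direction follows from ($\dagger$), and the converse takes $z=t$. ∎

*Proof of Proposition A.* The theory $T$ holds in the full type structure over $\mathbb N$, so $0=0$ is a world. By Lemma 3 it forces every theorem of $I$. Apply Lemma 1(a). ∎

## 3. Removing higher types

**Proposition B.** *Every second-order sentence provable in $T$ is provable in $\mathsf{RCA}_{(0)}$.*

Let $\mathcal M=(M,\mathcal S)$ be a model of $\mathsf{RCA}_{(0)}$, where $\mathcal S$ is its set of functions $M\to M$. By completeness, it suffices to construct a model $D$ of $T$ whose second-order part is $\mathcal M$. Below, "number", "finite" and "primitive recursive" are meant in the sense of $\mathcal M$. Types are standard.

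### Tables and names

For each number $s$, form the full type structure over a finite set with a blank symbol $*$:
$$F_s(0)=\{*,0,1,\dots,s\},\qquad F_s(\rho\to\tau)=\text{all maps }F_s(\rho)\to F_s(\tau).$$
These maps are finite tables, coded by numbers. For each fixed type, listing the tables and applying them are primitive recursive, uniformly in $s$. At a function type, $*$ denotes the table with constant value $*$.

A *sequence of type $\rho$* is an $a\in\mathcal S$ with $a_s\in F_s(\rho)$ for all $s$. Sequences are applied coordinatewise:
$$(ab)_s=a_s(b_s).$$

We define the domains $D_\rho$, and what it means for a sequence to *name* an object, by recursion on the type.

- $D_0=M$. A sequence names $n$ if it has the form $*,\dots,*,n,n,n,\dots$, possibly with no blanks.
- A sequence $a$ of type $\rho\to\tau$ names a map $f:D_\rho\to D_\tau$ if $ab$ names $f(x)$ whenever $b$ names $x$. The domain $D_{\rho\to\tau}$ consists of the maps that have a name.

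Every object has a name and, by induction on the type, no sequence names two objects. Unwinding the definition, $a$ names a curried map $f$ of $k$ arguments exactly when $ab_1\cdots b_k$ names $fx_1\cdots x_k$ whenever each $b_i$ names $x_i$. Objects of higher type are actual functions, so $D$ satisfies extensionality.

We need two observations.

**Definability.** Write $a\sim_\rho b$ if $a$ and $b$ name the same object of $D_\rho$. *For each $\rho$, this relation is definable in $\mathcal M$.* At type $0$ it is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ formula:
$$\exists s\,(a_s=b_s\ne *)\ \wedge\ \forall s\,\big((a_s\ne *\to a_{s+1}=a_s)\wedge(b_s\ne *\to b_{s+1}=b_s)\big).$$
At higher types,
$$a\sim_{\rho\to\tau}b\iff\forall c,d\ (c\sim_\rho d\to ac\sim_\tau bd).$$
Indeed, the right side says that for each $x\in D_\rho$, all the sequences $ac$ and $bd$ with $c,d$ naming $x$ name a single object $f(x)$.

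**Erasure.** *Replacing a finite initial segment of a name by blanks gives a name of the same object.* This is clear at type $0$. It passes to higher types because erasing an initial segment of $a$ erases the same segment of $ab$.

### Verification of the axioms

*Numerical functions.* For a $k$-ary function $g$ of $\mathcal M$, define a sequence $\hat g$ by
$$\hat g_s\,i_1\cdots i_k=\begin{cases}g(i_1,\dots,i_k)&\text{if no $i_j$ is $*$ and this value is at most $s$,}\\ *&\text{otherwise.}\end{cases}$$
Then $\hat g$ names $g$. So $D$ contains the arithmetic operations of $\mathcal M$, and $\mathcal S\subseteq D_1$. The case $k=0$ gives a name $\hat n$ for each number $n$, and every name of $n$ is an erasure of $\hat n$.

Conversely, if $a$ names $g\in D_1$, then $g(n)$ is the first nonblank entry of $a\hat n$. This search always terminates, so $g\in\mathcal S$. Hence $D_1=\mathcal S$.

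*Combinators.* Each $F_s$ is a full type structure, so it has its own combinators $\Pi_s$ and $\Sigma_s$. These are primitive recursive in $s$. The resulting sequences satisfy $\Pi ab=a$ and $\Sigma abc=ac(bc)$ coordinatewise. They therefore name the required combinators of $D$.

*Recursors.* Let $R_\rho$ be a recursor of the language. Define tables $r_s$, primitive recursively in $s$, by
$$r_s\,u\,v\,{*}=*,\qquad r_s\,u\,v\,0=u,\qquad r_s\,u\,v\,(i+1)=v\,i\,(r_s\,u\,v\,i)\quad(i<s).$$
For sequences $a$ and $b$ of types $\rho$ and $0\to\rho\to\rho$, this gives
$$r\,a\,b\,\hat0=a,\qquad r\,a\,b\,\widehat{n+1}\ \text{ is an erasure of }\ b\,\hat n\,(r\,a\,b\,\hat n).\tag{$\ddagger$}$$
The erased coordinates are those with $s\le n$.

Suppose $a\sim a'$ and $b\sim b'$. By ($\ddagger$), erasure, and induction on $n$,
$$r\,a\,b\,\hat n\ \sim_\rho\ r\,a'\,b'\,\hat n\qquad\text{for all }n\in M.$$
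This induction is available in $\mathcal M$. In the full case, the displayed relation is definable. In the restricted case $\rho=0$, so it is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ formula.

Thus, if $a$ names $x$ and $b$ names $f$, then $r\,a\,b\,\hat n$ names an object depending only on $x,f,n$. Call it $R_\rho\,xf\,n$. Replacing $\hat n$ by another name of $n$ only erases an initial segment of the result. So $r$ names $R_\rho$, and ($\ddagger$) gives the recursion equations.

*Induction, restricted case.* For each term $t(n)$ of type $0$ with parameters from $D$, the function $\lambda n.t$ lies in $D_1=\mathcal S$. So a quantifier-free formula in $n$ over $D$ is equivalent to a quantifier-free formula over $\mathcal M$, for which induction holds.

*Induction, full case.* Given a formula $B(n)$ over $D$, replace its constants and parameters by names and $n$ by $\hat n$. Read application coordinatewise and $=$ as $\sim_0$. Let each quantifier of type $\rho$ range over the sequences $a$ with $a\sim_\rho a$. This defines the same subset of $M$ by a formula over $\mathcal M$, for which induction holds.

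So $D\models T$. It has the same numbers, type $1$ functions and arithmetic operations as $\mathcal M$. Abstraction and primitive recursion also agree, since their defining equations determine them (for recursion, by quantifier-free induction). Hence $D$ and $\mathcal M$ satisfy the same second-order sentences. This proves Proposition B. ∎

## 4. Proof of the theorem

Suppose $I\vdash\forall x^\rho\,\exists y^\tau A(x,y)$, where this sentence is in $\Gamma_1$. Substituting $Xn$ for $x$ and applying $\mathsf{AC}$ shows that $I$ proves the sequential form
$$\forall X^{0\to\rho}\,\exists Y^{0\to\tau}\,\forall n\,A(Xn,Yn).$$
This sentence is also in $\Gamma_1$. By Proposition A it is provable in $T$, and hence in $\mathsf{RCA}^\omega_{(0)}$.

Now let $\rho=\tau=1$ and let $A$ be second-order. In the second-order language, a function $f$ codes the sequence $f_n=\lambda m.f(j(n,m))$, where $j$ is a primitive recursive pairing bijection. Working in $T$, apply the sequential form to $X=\lambda n.f_n$, and code the resulting $Y$ by $g(j(n,m))=Ynm$. By extensionality,
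$$T\vdash\forall f\,\exists g\,\forall n\,A(f_n,g_n).$$
By Proposition B, this sentence is provable in $\mathsf{RCA}_{(0)}$. ∎

## References

[CR] I. Ciardelli and F. Roelofsen, Inquisitive logic, *J. Philos. Logic* 40 (2011), 55–94.

[D] F. G. Dorais, Classical consequences of continuous choice principles from intuitionistic analysis, *Notre Dame J. Formal Logic* 55 (2014), 25–39.

[FK] M. Fujiwara and U. Kohlenbach, Classical provability of uniform versions and intuitionistic provability, *Math. Logic Quart.* 61 (2015), 132–150.

[FKW] Y. Forster, D. Kirst and D. Wehr, Completeness theorems for first-order logic analysed in constructive type theory (extended version), arXiv:2006.04399.

[HM] J. L. Hirst and C. Mummert, Reverse mathematics and uniformity in proofs without excluded middle, *Notre Dame J. Formal Logic* 52 (2011), 149–162; arXiv:1010.5165.

[Hu] J. Hunter, *Higher-Order Reverse Topology*, Ph.D. thesis, University of Wisconsin–Madison, 2008.

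[K1] U. Kohlenbach, Higher order reverse mathematics, in *Reverse Mathematics 2001*, Lecture Notes in Logic 21, 2005, 281–295.

[K2] U. Kohlenbach, *Applied Proof Theory: Proof Interpretations and their Use in Mathematics*, Springer, 2008.

[Ku] R. Kuyper, On Weihrauch reducibility and intuitionistic reverse mathematics, arXiv:1511.05189.

[L] J. Longley, On the ubiquity of certain total type structures, *Math. Structures Comput. Sci.* 17 (2007).

[N] D. Normann, Characterizing the continuous functionals, *J. Symbolic Logic* 48 (1983), 965–969.

[Sc] N. Schweber, Transfinite recursion in higher reverse mathematics, arXiv:1310.5792.

[Si] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.

[Tr] A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Mathematics 344, Springer, 1973.
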